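\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\EFOP}{\text{EF1P}_{g}^{c}}
\newcommand{\EQOP}{\text{EQ1P}_{g}^{c}}
\newcommand{\lpar}{\llbracket}
\newcommand{\rpar}{\rrbracket}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\val}{\mathrm{val}}

\title{When One Removal Suffices: Approximately Envy-free and Equitable\\ Allocations of a Path for Non-monotone Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study connected allocations of a path of indivisible items when valuations are all non-negative or all non-positive, but need not be monotone. Bil\`o, Loebl and Vinci showed that envy-freeness, as well as equitability, can then be achieved up to the removal of one item from \emph{each} of the two compared bundles. We determine exactly when their theorem can be strengthened. For at most three agents, removing a \emph{single} item is enough: connected EF1 and EQ1 allocations always exist and can be found in linear time. The proof uses the orientation in Sperner's Lemma. Fully-colored cells that contain no fair allocation can occur, but they all have the orientation opposite to the one forced by the boundary. For every $n\ge4$ and every $k$, in contrast, there is an instance with identical valuations and $O(nk)$ items in which not even $k$ removals from one of the two bundles suffice. Hence, from four agents on, removing items from both bundles is unavoidable. We also show that the sign assumption cannot be dropped from the three-agent result.
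\end{abstract}

\section{Introduction}
\emph{Fair division} asks how a set of resources should be shared among agents with different preferences. Two of its basic criteria are \emph{envy-freeness}, under which nobody prefers another agent's bundle to her own, and \emph{equitability}, under which everybody obtains the same value. Neither can be guaranteed when items are indivisible. The standard relaxations, EF1 and EQ1, tolerate a violation between two agents if deleting one item from one of their bundles repairs it.

What can be guaranteed depends on the valuations and on which bundles are feasible. Under the \emph{path constraint}, the items lie on a line and each agent receives an interval. For monotone valuations, connected EF1 and EQ1 allocations exist for any number of agents \cite{BCF,I23,MSVV,BLV,SL}. Bil\`o, Loebl and Vinci \cite{BLV} replaced monotonicity by the much weaker assumption that all bundles have non-negative value, or that all have non-positive value. Their guarantee is weaker too, since one item may have to be deleted from both bundles. They left open whether the second deletion is needed. Earlier, Igarashi \cite{I23} had asked whether connected EF1 allocations exist for any number of \emph{hungry} agents, who prefer every non-empty bundle to the empty one.

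\paragraph{Our Contribution.}
We settle both questions under the path constraint, for every number $n$ of agents. Table~\ref{tab} shows the resulting picture.

\emph{Results for at most three agents:} Under non-negative or non-positive valuations, there always exist a connected EF1 allocation and a connected EQ1 allocation, in which the deleted item is an endpoint of its bundle (Theorems~\ref{thm:eq}, \ref{thm:ef} and~\ref{thm:nonpos}). Both can be computed in time $O(m)$, where $m$ is the number of items. This halves the number of deletions in the theorem of \cite{BLV}. It also removes monotonicity from the three-agent theorem of \cite{BCF}. For arbitrary valuations the statement is false (Proposition~\ref{prop:sign}).

\emph{Results for four or more agents:} For all $n\ge4$ and $k\ge1$, we build an instance with identical valuations and $(2n+11)(k+1)-1$ items in which every connected allocation has an envy relation that survives the deletion of any $k$ items from either one of the two bundles (Theorems~\ref{thm:lower} and~\ref{thm:nonpos}). Thus one deletion on each side always works, whereas $\Omega(m/n)$ deletions on one side may not. In the non-negative version the valuation is subadditive and the agents are hungry, so the answer to Igarashi's question is negative.

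We do not settle whether EF1 allocations exist for four or more agents with non-negative or non-positive valuations when bundles may be disconnected.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|}\hline
 & \textbf{Monotone} & \textbf{NNeg or NPos} & \textbf{Gen}\\\hline
$n=2$ & $\checkmark$ & $\checkmark$ & $\checkmark$\\\hline
$n=3$ & $\checkmark$ & \fbox{$\checkmark$} & \fbox{x}\\\hline
$n\ge4$ & $\checkmark$ & \fbox{x} & \fbox{x}\\\hline
\end{tabular}
\caption{Existence of connected EF1 allocations for monotone, non-negative or non-positive, and general valuations. Boxed entries are results of this paper. The middle column is the same for EQ1.}\label{tab}
\end{table}

\paragraph{Further Related Work.}
Barman and Verma \cite{BV} obtained guarantees up to a constant number of items by rounding cake divisions. Dupr\'e la Tour and Igarashi \cite{DI} extended envy-freeness up to one good and one chore to arbitrary valuations, provided that $n$ is a prime power or the valuations are identical. Balanced versions appear in \cite{D26,CDDS}. All these guarantees may modify both bundles. With a single deletion, EF1 is known for two agents with arbitrary valuations \cite{Berczi}. Hosseini et al.\ \cite{HHSY} proved that EQ1 allocations exist for non-negative valuations if connectivity is not required. Our lower bound shows that their theorem has no connected version.

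Coloring a grid of cut positions is the approach of \cite{Su,BCF,I23,BLV}. Counting fully-colored cells with signs is classical \cite{BC}, and so is locating one by bisection \cite{HPV}. The new ingredient in our existence proof is Lemma~\ref{lem:square}, which excludes one of the two orientations. It replaces the virtual valuations and the rounding step of \cite{BLV}.

\section{Model and Definitions}
There are $n$ agents and $m$ items, forming the path $M=(1,\dots,m)$. Agent $i$ has a valuation $v_i:2^M\to\mathbb Z$ with $v_i(\emptyset)=0$, which can be evaluated in constant time. We write $\lpar s,t\rpar=\{s,\dots,t\}$, which is empty if $t<s$. A \emph{connected allocation} $(A_1,\dots,A_n)$ partitions $M$ into $n$ possibly empty intervals, where $A_i$ goes to agent $i$. As in \cite{BLV}, for an interval $S$ we let $v^-(S)$ and $v^+(S)$ be the smallest and the largest value of $v$ obtainable by deleting at most one endpoint of $S$.

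\paragraph{Envy-freeness.} A connected allocation is:
\begin{itemize}
\item $\EFOP$ if $v_i^+(A_i)\ge v_i^-(A_j)$ for all $i,j$;
\item EF1P if, for all $i,j$, we have $v_i(A_i)\ge v_i^-(A_j)$ or $v_i^+(A_i)\ge v_i(A_j)$;
\item \emph{one-sided} EF$k$ if, for all $i,j$, there is a set $X$ of at most $k$ items, with $X\subseteq A_i$ or $X\subseteq A_j$, such that $v_i(A_i\setminus X)\ge v_i(A_j\setminus X)$.
\end{itemize}
One-sided EF1 is the usual EF1. EF1P implies both EF1 and $\EFOP$.

\paragraph{Equitability.} The notions $\EQOP$, EQ1P and one-sided EQ$k$ are obtained by evaluating $A_j$ and its subsets with $v_j$ in place of $v_i$. For identical valuations they coincide with the notions above.

\paragraph{Classes of Valuations.} Valuations are \emph{non-negative} (resp., \emph{non-positive}) if $v_i(S)\ge0$ (resp., $v_i(S)\le0$) for all $i$ and $S$. The theorem of \cite{BLV} states that, in either class and for every $n$, there exist an $\EFOP$ allocation and an $\EQOP$ allocation. Our proofs do not use it. In either class, an allocation giving every agent at most one item is EF1P and EQ1P, so in the existence proofs we assume $m>n$.

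\section{Non-negative Valuations}
\subsection{EQ1P Allocations}\label{sec:eq}
We begin with $n=3$. Lemmas~\ref{lem:edge} and~\ref{lem:square} make no assumption on signs, and will be reused later.

\paragraph{Grid.}
A \emph{vertex} is a pair of integers $(x,y)$ with $0\le x\le y\le m$. It represents the bundles
\[
B_1=\lpar1,x\rpar,\qquad B_2=\lpar x+1,y\rpar,\qquad B_3=\lpar y+1,m\rpar,
\]
whose indices we call \emph{positions}. Two vertices are \emph{adjacent} if they are at distance one. The triangle with corners $(0,0)$, $(m,m)$, $(0,m)$ is divided into \emph{cells}. These are the unit squares inside it and the half-squares with corners $(x,x)$, $(x+1,x+1)$, $(x,x+1)$.

\paragraph{Rejected Positions.}
A \emph{judge} is a triple $(u_1,u_2,u_3)$ of valuations, one for each position. At a given vertex, position $j$ \emph{beats} position $i$ if
\[
u_i(B_i)<u_j^-(B_j)\quad\text{and}\quad u_i^+(B_i)<u_j(B_j).
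\]
The judge \emph{rejects} the positions that are beaten. A position maximizing $u_i(B_i)$ is never rejected. If the other two are both rejected, we call it the judge's \emph{sole} position. Giving $B_i$ to agent $i$ is EQ1P exactly when the judge $(v_1,v_2,v_3)$ rejects nothing.

\begin{lemma}\label{lem:edge}
A judge's sole position at a vertex is not rejected by that judge at any adjacent vertex.
\end{lemma}
\begin{proof}
The two vertices differ in the position of one item $e$, which in both cases is an endpoint of its bundle. So the numbers $z_i=u_i(B_i\setminus\{e\})$ are the same at both vertices. Since $e$ lies in only one bundle, whenever $j$ beats $i$ at either vertex we have $z_i<z_j$. Hence the sole position is the unique maximizer of $z_i$, and nothing beats it at the other vertex.
\end{proof}

Suppose that the vertices are colored with positions. Give a directed edge weight $+1$ if its colors are $1\to2$, $2\to3$ or $3\to1$, weight $-1$ in the three reverse cases, and weight $0$ otherwise. The \emph{weight} of a region is the sum along its boundary, traversed counterclockwise. Inner edges cancel, so this equals the sum of the weights of its cells. A cell of positive weight has weight $3$. It shows the colors $1,2,3$ in counterclockwise order, with one of them repeated at consecutive corners if the cell is a square. The next lemma, proved in Appendix~\ref{app:square}, is the core of the argument.

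\begin{lemma}\label{lem:square}
If one and the same judge rejects the color of each corner of a square, then the square does not have positive weight.
\end{lemma}

\paragraph{Coloring Function.}
Assume that the judge $(v_1,v_2,v_3)$ rejects some position at every vertex. Under non-negative valuations, a judge who rejects anything rejects every empty bundle. Indeed, if $j$ beats $i$, then $u_j^-(B_j)>u_i(B_i)\ge0$, and so $j$ also beats each empty bundle. We can therefore color each vertex with a rejected position, choosing an empty bundle whenever there is one, and choosing position $2$ on the whole diagonal $x=y$.

Going counterclockwise around the triangle, we meet color $2$ on the diagonal, then color $3$ on the side $y=m$, and then color $1$ on the side $x=0$. So the triangle has weight $3$. Each half-square has two corners of color $2$, and hence weight $0$.

\begin{theorem}\label{thm:eq}
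For $n\le3$ and non-negative valuations, an EQ1P allocation exists and can be found in time $O(m)$.
\end{theorem}
\begin{proof}
Let $n=3$. If no vertex were EQ1P, the coloring above would have a square of positive weight, contradicting Lemma~\ref{lem:square}.

For $n=2$, use the cuts $x=0,\dots,m$ and the judge $(v_1,v_2)$. If a position were rejected at every cut, the argument of Lemma~\ref{lem:edge} would show that it is always the same one. But the empty bundle is rejected at both $x=0$ and $x=m$, and it occupies different positions there. The case $n=1$ is trivial. The running time is established next.
\end{proof}

\paragraph{Efficient Computation.}
For $n=2$ we scan all cuts. For $n=3$, inspecting a vertex takes constant time and yields either a fair allocation, in which case we stop, or a color. We maintain a grid rectangle whose intersection with the triangle has positive weight, starting from $[0,m]^2$. In each round we halve its longer side, inspect the boundaries of the two resulting regions, and keep one of positive weight. The perimeters decrease geometrically, so $O(m)$ vertices are inspected in total. The search cannot end at a colored cell of positive weight, since there is none. It therefore meets a fair allocation.

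\subsection{EF1P Allocations}\label{sec:ef}
We now regard each agent $i$ as the judge $(v_i,v_i,v_i)$. A vertex yields an EF1P allocation exactly when the agents can be matched to positions that they do not reject. Every agent accepts some position. By Hall's theorem, a vertex without such a matching is thus of one of two kinds.
\begin{itemize}
\item It is \emph{unanimous} if some position is rejected by all three agents. We color it with such a position.
\item Otherwise, two agents have the same sole position. We fix such a pair, call the vertex \emph{contested}, and color it with one of the other two positions.
\end{itemize}
In both cases the color is rejected by at least two agents. Since an agent who rejects anything rejects every empty bundle, we can again choose an empty bundle whenever there is one, and position $2$ on the diagonal.

\begin{lemma}\label{lem:common}
If a square shows all three colors, then some agent rejects the color of each of its corners.
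\end{lemma}
\begin{proof}
Any two pairs of agents intersect. Consider a contested vertex whose pair has sole position $j$. By Lemma~\ref{lem:edge}, no adjacent vertex has color $j$, and an adjacent contested vertex also has sole position $j$. If three corners of the square were contested, they would therefore share the same $j$, and no corner would have color $j$. So at most two corners are contested, and an agent belonging to their pairs has the required property.
\end{proof}

\begin{theorem}\label{thm:ef}
For $n\le3$ and non-negative valuations, an EF1P allocation exists and can be found in time $O(m)$.
\end{theorem}
\begin{proof}
Let $n=3$ and suppose that no vertex admits a matching. As before, the triangle has weight $3$ and the half-squares have weight $0$, so some square has positive weight. This contradicts Lemmas~\ref{lem:common} and~\ref{lem:square}. The bisection search applies unchanged.

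For $n=2$, apply the two-agent argument of Theorem~\ref{thm:eq} to the judge $(v_1,v_1)$ and let agent $2$ choose first. No sign assumption is needed here, because the cuts $0$ and $m$ give the same two bundles in opposite positions.
\end{proof}

\subsection{Four or More Agents}
We first describe the counterexample on a coarse scale, and then expand each coarse step into $k+1$ items.

\paragraph{Blocking Patterns.}
A \emph{pattern} of length $K$ assigns a positive number $w(s,t)$ to each pair of integers $0\le s<t\le K$. We put $w(s,t)=0$ for $s\ge t$. An \emph{$n$-split} is a sequence of integers $0=p_0\le p_1\le\dots\le p_n=K$. Its $j$-th piece has value $\val_j=w(p_{j-1},p_j)$. The \emph{trims} of this piece are the pairs $(s,t)$ with
\[
s\in\{p_{j-1},p_{j-1}+1\},\qquad t\in\{p_j-1,p_j\},
\]
where we require $s=0$ if $j=1$, and $t=K$ if $j=n$. Let $\lo_j$ and $\hi_j$ be the minimum and maximum of $w$ over the trims. We write $i\prec j$ if $\val_i<\lo_j$ and $\hi_i<\val_j$. In particular, $\hi_i<\lo_j$ implies $i\prec j$. The pattern is \emph{$n$-blocking} if every $n$-split has two pieces with $i\prec j$.

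Consider the following pattern of length $18$. Prefixes and suffixes have the values
\[
w(0,t)=\begin{cases}8&t\le4,\\6&t=5,\\2&6\le t\le9,\\9&t\ge10,\end{cases}
\qquad\quad
w(s,18)=\begin{cases}9&1\le s\le14,\\3&s=15,\\7&s\ge16.\end{cases}
\]
For $1\le s<t\le17$, the first applicable line gives the value:
\[
w(s,t)=\begin{cases}1&s\ge11,\ \text{ or }\ s\ge7\text{ and }t\ge16,\\5&s\ge7\text{ and }t=15,\\4&t-s\le2,\\9&t-s\ge3.\end{cases}
\]
The decisive split is $(0,5,8,15,18)$. Trimming lowers its second piece from $9$ to $4$ and raises its fourth piece from $3$ to $7$. The two operations together remove the envy between these pieces, but neither does so alone. The following lemmas are proved in Appendix~\ref{app:patterns}.

\begin{lemma}\label{lem:four}
The pattern above is $4$-blocking.
\end{lemma}
\begin{lemma}\label{lem:extend}
If there is an $n$-blocking pattern of length $K\ge2n+1$, then there is an $(n+1)$-blocking pattern of length $K+2$.
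\end{lemma}

\begin{theorem}\label{thm:lower}
For all $n\ge4$ and $k\ge1$, there is an instance with $m=(2n+11)(k+1)-1$ items and identical non-negative valuations in which no connected allocation is one-sided EF$k$ or one-sided EQ$k$. The valuation is subadditive and is positive on all non-empty bundles.
\end{theorem}
\begin{proof}
The two lemmas give an $n$-blocking pattern $w$ of length $K=2n+10$. Only the order of its values matters, so we may take them in $\{1,\dots,H\}$ for some integer $H$. For $z\in\{0,\dots,m\}$ let $\kappa(z)=\lfloor z/(k+1)\rfloor\in\{0,\dots,K\}$. Define $v(\emptyset)=0$ and
\[
v(S)=H+w\bigl(\kappa(\min S-1),\,\kappa(\max S)\bigr)\qquad(S\ne\emptyset).
\]
All non-empty bundles have value in $[H,2H]$, so $v$ is subadditive.

List the bundles of a connected allocation from left to right as $B_j=\lpar z_{j-1}+1,z_j\rpar$, where $0=z_0\le\dots\le z_n=m$. The numbers $p_j=\kappa(z_j)$ form an $n$-split, and $v(B_j)=H+\val_j$ whenever $B_j\neq\emptyset$. Deleting at most $k$ items moves each end of $B_j$ inward by at most $k$, which changes $\kappa$ by at most one. Moreover, $\kappa(z)=0$ for $z\le k$ and $\kappa(z)=K$ for $z\ge m-k$. Hence, for $|X|\le k$, either $B_j\setminus X$ is empty or
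\[
H+\lo_j\le v(B_j\setminus X)\le H+\hi_j .
\]
Choose $i\prec j$. As $\lo_j>0$, we have $p_j-p_{j-1}\ge2$, and so $|B_j|>k$. For every $X$ with $|X|\le k$ we obtain
\begin{equation}\label{eq:envy}
\begin{aligned}
v(B_i)&\le H+\val_i<H+\lo_j\le v(B_j\setminus X),\\
v(B_i\setminus X)&\le H+\hi_i<H+\val_j=v(B_j).
\end{aligned}
\end{equation}
Thus no deletion of at most $k$ items from a single bundle removes the envy of the owner of $B_i$ toward $B_j$.
\end{proof}

\section{Non-positive Valuations}
Under non-positive valuations, a bundle $B_i$ with at most one item is never rejected, because $u_i^+(B_i)=0$. This changes the boundary colors, but not the weight of the triangle.

\begin{theorem}\label{thm:nonpos}
For $n\le3$ and non-positive valuations, an EF1P allocation and an EQ1P allocation exist and can be found in time $O(m)$. For all $n\ge4$ and $k\ge1$, there is an instance with $(2n+11)(k+1)-1$ items and identical non-positive valuations in which no connected allocation is one-sided EF$k$ or one-sided EQ$k$.
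\end{theorem}
\begin{proof}
Let $n=3$ and suppose that no vertex is fair. Color the vertices as in Section~\ref{sec:eq} for equitability, or as in Section~\ref{sec:ef} for envy-freeness, now choosing arbitrarily among the eligible colors. An empty bundle is never chosen. The corners $(0,0)$, $(m,m)$, $(0,m)$ therefore have colors $3$, $1$, $2$, and each side of the triangle uses only the colors of its two ends. Each side contributes $+1$, so the triangle has weight $3$. At the corners of a half-square the middle bundle has at most one item, so color $2$ is absent and the weight is $0$. Hence some square has positive weight. This contradicts Lemma~\ref{lem:square}, combined with Lemma~\ref{lem:common} in the case of envy-freeness. The algorithm is unchanged. So is the argument for $n=2$, except that the bundle rejected at $x=0$ and $x=m$ is now the non-empty one.

For $n\ge4$, take $-v$, where $v$ is the valuation of Theorem~\ref{thm:lower}. By \eqref{eq:envy}, the owner of $B_j$ now envies $B_i$, and no deletion of at most $k$ items from a single bundle helps.
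\end{proof}

The sign assumptions served only to control the colors on the boundary, but they cannot be omitted. The short proof of the next statement is in Appendix~\ref{app:sign}.

\begin{proposition}\label{prop:sign}
There is an instance with three agents, five items and identical valuations that has no connected EF1 or EQ1 allocation.
\end{proposition}

\section{Conclusions}
For non-negative and non-positive valuations on a path, a single deletion guarantees envy-freeness and equitability if and only if there are at most three agents. With more agents, the guarantee of \cite{BLV} is optimal in a strong sense, since no fixed number of deletions from one bundle can replace one deletion from each.

The main question left open concerns disconnected bundles: does an EF1 allocation exist for every $n\ge4$ under non-negative or non-positive valuations? Our examples cannot decide this, because identical valuations of these classes admit EF1 allocations by \cite{HHSY}. It would also be interesting to know whether connected EF1 allocations exist for all $n$ in structured subclasses, such as cut functions of graphs.

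\subsection*{AI Use Declaration}
This manuscript was produced by an AI system. Its case analyses are written out in full and have not been checked by a computer program.

\appendix
\section{Proof of Lemma \ref{lem:square}}\label{app:square}
Let the lower left corner of the square be $(x,y)$, where $x+1\le y$. Put $e=x+1$, $f=y+1$, $L=\lpar1,x\rpar$, $C=\lpar x+2,y\rpar$ and $R=\lpar y+2,m\rpar$. Writing unions by juxtaposition, the corners in counterclockwise order are
\[
P=(L,\,eC,\,fR),\quad Q=(Le,\,C,\,fR),\quad S=(Le,\,Cf,\,R),\quad T=(L,\,eCf,\,R).
\]
For the judge $(u_1,u_2,u_3)$, set
\begin{gather*}
\ell=u_1(L),\quad \ell'=u_1(Le),\quad r=u_3(R),\quad r'=u_3(fR),\\
c=u_2(C),\quad p=u_2(eC),\quad q=u_2(Cf).
\end{gather*}
At every corner, $e$ and $f$ are endpoints of their bundles. If position $i$ is rejected at a corner, the definition gives the condition in the corresponding row below. Its two alternatives correspond to the two positions that may beat $i$.
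\[
\begin{array}{l|lcl}
P1& \ell<c &\text{or}& \ell<r\\
P2& p<\ell,\ c<\ell &\text{or}& p<r,\ c<r'\\
P3& r<\ell,\ r'<\ell &\text{or}& r<p,\ r'<p\\\hline
Q1& \ell<c,\ \ell'<c &\text{or}& \ell'<r,\ \ell<r'\\
Q2& c<\ell &\text{or}& c<r\\
Q3& r'<\ell,\ r<\ell' &\text{or}& r<c,\ r'<c\\\hline
S1& \ell'<c,\ \ell<q &\text{or}& \ell<r,\ \ell'<r\\
S2& q<\ell,\ c<\ell' &\text{or}& q<r,\ c<r\\
S3& r<\ell &\text{or}& r<c\\\hline
T1& \ell<p &\text{or}& \ell<r\\
T2& p<\ell,\ q<\ell &\text{or}& p<r,\ q<r\\
T3& r<\ell &\text{or}& r<q
\end{array}
\]
There are twelve colorings of $(P,Q,S,T)$ with positive weight. Reversing the path, and exchanging $u_1$ with $u_3$, swaps the corners $P,S$ and the colors $1,3$. This symmetry pairs the twelve colorings as
\[
1233/1231,\quad 3312/3112,\quad 2231/1223,\quad 3122/2312,\quad 1123/2331,\quad 2311/3123.
\]
We exclude the first coloring of each pair.
\begin{itemize}
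\item \emph{Case 1233.} By $P1$, $Q2$ and $S3$, each of $\ell,c,r$ is smaller than one of the other two, which is impossible.
\item \emph{Case 3312.} By $P3$, $S1$ and $T2$, each of $\ell,r,p,q$ is smaller than one of the other three, which is impossible.
\item \emph{Case 2231.} By $Q2$ and $S3$, $\ell$ exceeds both $c$ and $r$. Then $T1$ gives $p>\ell>r$, contradicting $P2$.
\item \emph{Case 3122.} By $P3$ and $T2$, $\ell$ exceeds each of $p,q,r$. Either alternative of $P3$ then gives $r'<\ell$. So $Q1$ gives $c>\ell'$ and $c>\ell>r$, contradicting $S2$.
\item \emph{Case 1123.} If the second alternative of $S2$ holds, then $T3$ gives $\ell>r>c$, contradicting $P1$. Otherwise $q<\ell$ and $c<\ell'$. Then $T3$ gives $r<\ell$, and $P1$ gives $\ell<c$. Hence $r<\ell<c<\ell'$, contradicting $Q1$.
\item \emph{Case 2311.} If the first alternative of $P2$ holds, then $T1$ gives $c<\ell<r$, and $Q3$ gives $r<\ell'$. Otherwise $p<r$ and $c<r'$. Then $T1$ gives $\ell<r$, and $Q3$ gives $c<r'<\ell<r<\ell'$. In both situations $\ell'$ exceeds $c$ and $r$, contradicting $S1$.\qed
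\end{itemize}

\section{Missing Proofs on Blocking Patterns}\label{app:patterns}
\subsection{Proof of Lemma \ref{lem:four}}
Let the split be $(0,a,b,c,18)$. Some piece has length at least $5$, and hence $\lo\ge1$. A piece of length $0$ has $\hi=0$. We may thus assume $1\le a<b<c\le17$.

If $b\ge11$, then $\hi_3=1$. In this case $\lo_1\ge2$ when $a\ge2$, and $\lo_2=9$ when $a=1$, so we are done.

Now let $b\le10$. Then $a\le9$ and $\hi_1\le8$, so we are done whenever some piece has $\lo=9$. This happens for piece $4$ if $c\le13$, and for piece $2$ if $b\ge a+5$. It happens for piece $3$ if $b\le5$, and also if $b\le9$ and $c=14$. We may therefore assume
\[
c\ge14,\qquad 6\le b\le a+4,\qquad c\ge15\ \text{ if }b\le9 .
\]
In particular $a\ge2$. The following table covers all remaining splits.
\[
\begin{array}{c|c|c|l|c}
a&b&c&\text{values}&\text{relation}\\\hline
2,3,4&\le8&\ge15&\hi_4\le7,\ \lo_1=8&4\prec1\\\hline
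5&6,7&\ge15&\hi_2=4,\ \lo_1=6&2\prec1\\
5&8,9&15&\val_4=3,\ \hi_4=7,\ \lo_2=4,\ \val_2=9&4\prec2\\
5&8,9&\ge16&\hi_3\le5,\ \lo_1=6&3\prec1\\\hline
6&9,10&\ge14&\val_1=2,\ \hi_1=6,\ \lo_2=4,\ \val_2=9&1\prec2\\
6&7,8&15&\hi_2=4,\ \lo_3=5&2\prec3\\
6&7,8&16&\hi_2=4,\ \lo_4=7&2\prec4\\
6&7,8&17&\hi_3=1,\ \lo_1=2&3\prec1\\\hline
7,8,9&\ge8&\le16&\hi_1=2,\ \lo_4\ge3&1\prec4\\
7,8,9&\ge8&17&\hi_3=1,\ \lo_1=2&3\prec1
\end{array}
\]
\hfill$\square$

\subsection{Proof of Lemma \ref{lem:extend}}
Let $w$ be the given pattern. Choose $\varepsilon>0$ below, and $\Omega$ above, all its positive values. For $0\le s<t\le K+2$ define
\[
w'(s,t)=\begin{cases}\Omega&t=K+2,\\ \varepsilon&(s,t)=(K,K+1),\\ w(s,\min\{t,K\})&\text{otherwise.}\end{cases}
\]
Consider an $(n+1)$-split $p_0\le\dots\le p_{n+1}=K+2$.
\begin{itemize}
\item If $p_n\le K$, then $\lo_{n+1}=\Omega>\hi_1$.
\item If $p_n=K+2$, then $\hi_{n+1}=0$. Since $K\ge2n+1$, one of the first $n$ pieces has length at least $3$, and hence $\lo>0$.
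\item If $p_n=K+1$, the numbers $\min\{p_h,K\}$ for $0\le h\le n$ form an $n$-split for $w$, in which $i\prec j$ for some $i,j$. Capping both coordinates at $K$ maps each trim of the new piece $h\le n$ to a trim of the old piece $h$. This holds for $h=n$ too, since $K+1$ and $K$ are both mapped to $K$. Corresponding trims have equal values, except that $\varepsilon$ may stand in place of $0$. All old trims of piece $j$ have positive value, and these values exceed $\varepsilon$. Hence $i\prec j$ holds for $w'$ as well.\qed
\end{itemize}

\section{Proof of Proposition \ref{prop:sign}}\label{app:sign}
Let $v(\emptyset)=0$, and let $v(S)=1$ if $\min S\le3\le\max S$. The remaining values are
\[
v(\{2\})=v(\{4\})=-1,\qquad v(\{1,2\})=v(\{4,5\})=-2,\qquad v(\{1\})=v(\{5\})=-3.
\]
In a connected allocation, let $G$ be the bundle containing item $3$, so that $v(G)=1$. All subsets of the other bundles have value at most $0$. EF1 therefore requires every other bundle to be worth at least $\min_{x\in G}v(G\setminus\{x\})$.

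If $G\supseteq\{2,4\}$, this minimum is $1$, and the requirement fails. By symmetry we may thus assume $4\notin G$. If $G\subseteq\{2,3\}$, the minimum is at least $-1$, while $\{4,5\}$ is a bundle of value $-2$. If $G=\{1,2,3\}$, the minimum is $-2$, so $\{5\}$ cannot be a bundle. The other two bundles are then $\{4,5\}$ and $\emptyset$. But the owner of $\{4,5\}$ envies the empty bundle even after deleting an item. So no connected allocation is EF1, and since the valuations are identical, none is EQ1.\qed

\end{document}
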